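\documentclass[a4paper,11pt]{amsart}

\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\dv}{div}
\newcommand{\rD}{{\rm D}}
\newcommand{\rH}{{\rm H}}
\newcommand{\rI}{{\rm I}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cW}{{\mathscr W}}
\newcommand{\cX}{{\mathscr X}}
\newcommand{\cY}{{\mathscr Y}}
\newcommand{\cZ}{{\mathscr Z}}
\newcommand{\nr}{{\rm nr}}
\newcommand{\ov}{\overline}
\newcommand{\tK}{\tilde{K}}
\newcommand{\tw}{\tilde{w}}
\newcommand{\ta}{\tilde{\alpha}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
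\newtheorem*{thmMAIN}{Main Result}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the valuative section conjecture]{Kummer theory in the fundamental group of a $p$-adic curve \\[1ex] {\small --- A short proof of the valuative section conjecture ---}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent\small{\bf Abstract} --- Pop and Stix showed that every Galois section of a hyperbolic curve over a $p$-adic field fixes a valuation of the universal cover. We derive this from one congruence: in a suitable neighbourhood of the section, each component of a stable reduction becomes a multiple of the whole special fibre modulo a prime $\ell$.
\end{quotation}

\section{Introduction}

\noindent The purpose of this note is to localize Galois sections of $p$-adic curves at valuations by means of Kummer theory on stable models.

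\subsection{Sections}
Let $k$ be a finite extension of $\bQ_p$ with valuation $v$ and residue field $\bF$. Let $X/k$ be a smooth, geometrically connected, hyperbolic curve, not necessarily projective. We write $K$ for its function field and $\tK$ for that of a universal pro-\'etale cover, so that $\pi_1(X)=\Gal(\tK/K)$. The field $\tK$ contains an algebraic closure $\ov k$ of $k$. A \textbf{section} is a continuous homomorphism
\[
s:\Gal_k\to\pi_1(X)
\]
which splits the restriction to $\ov k$. A point $a\in X(k)$ determines a section $s_a$ up to conjugation.

\subsection{The conjecture}
For projective $X$, the $p$-adic form of Grothendieck's section conjecture says that every section arises from a unique rational point. Pop and Stix \cite{PS} proved that every section arises at least from a valuation. A proof of the full conjecture has recently been given in the preprint \cite{OAI}. It takes the theorem of Pop and Stix as an input, which is one reason to want a short proof of that theorem.

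\subsection{The main result}
Let $\Val_v(\tK)$ be the set of valuations of $\tK$, of any rank and up to equivalence, which prolong $v$. The stabilizer in $\pi_1(X)$ of $\tw\in\Val_v(\tK)$ is its decomposition group $\rD_{\tw}$.

\begin{thmMAIN}[Pop--Stix]
Let $X/k$ be as above, and let $s:\Gal_k\to\pi_1(X)$ be a section.
\begin{enumerate}
\item There is a valuation $\tw\in\Val_v(\tK)$ with $s(\Gal_k)\subseteq\rD_{\tw}$.
\item The valuations in (1) have the arithmetic properties of Proposition~\ref{prop:arith} and the uniqueness properties of Theorem~\ref{thm:unique}, Corollary~\ref{cor:unique} and Proposition~\ref{prop:visible}. In particular, their centers on the stable reduction of a cover comprise at most one generic point and at most one closed point.
\end{enumerate}
\end{thmMAIN}

Part (1) is \cite{PS} Thm 26, and part (2) is the content of \cite{PS} \S\S6--7.

\subsection{Earlier proofs}
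The proof in \cite{PS} has two stages. First, Lichtenbaum's duality, Pop's local--global principle for Brauer groups and Stix's theorem on the index produce a valuation fixed by an $\ell$-Sylow subgroup of $s(\Gal_k)$. Then a study of inertia groups in the logarithmic fundamental group, followed by a combinatorial case distinction, leads to a fixed point of the whole group.

A second proof of (1) is due to Mochizuki \cite{Mo11} and Hoshi--Mochizuki \cite{HM}. It combines a fixed point theorem for finite groups acting on pro-graphs with the combinatorial anabelian geometry of semi-graphs of anabelioids. It also covers more general base fields and quotients of $\pi_1(X)$, which we do not consider. Pajwani \cite{Pa} approaches (1) through \'etale homotopy types, Berkovich spaces and the section conjecture for graphs, but see Section~\ref{sec:final}.

\subsection{The present proof}
After passing to a cover, all components $C$ of the stable reduction have positive genus. Choose $N$ such that the divisors $NC$ are Cartier, and a prime $\ell\nmid pN$. On a further cover to which $s$ lifts, Kummer theory gives constants $n_C\in\bZ/\ell\bZ$ such that
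\[
\alpha(NC)\equiv n_C\cdot\alpha(\pi) \pmod \ell
\]
for \emph{every} discrete valuation $\alpha$ above $v$, where $\pi$ is a uniformizer of the base. The set of those $C$ with $n_C\neq0$ is Galois invariant. \emph{One} valuation with $\ell\nmid\alpha(\pi)$ then shows that this set is a vertex or an edge of the dual graph, and (1) follows by compactness.

So the whole Galois group is treated at once, with no Brauer groups, no structure theory of inertia or decomposition groups, and no fixed point theorem for trees. Besides stable and regular models, the proof of (1) uses proper base change, Lang's theorem and the lifting of admissible covers. No result about sections is quoted. For uniqueness we use in addition, as \cite{PS} does, Tamagawa's resolution of nonsingularities.

Several ingredients are not new. The compactness argument and the preparation of the dual graph are taken from \cite{PS}, and the passage to components of positive genus is Mochizuki's \cite{Mo96} Lemma 2.9. The $n_C$ are a Kummer theoretic counterpart of the coordinates on the kernel of specialisation in \cite{PS} \S2. For rational points, the relation between Kummer maps and the dual graph is studied in depth in \cite{BD}. Lemma~\ref{lem:lang} is a form of a familiar weight argument, and Corollary~\ref{cor:index}(2) is a weak form of Stix's theorem \cite{St} that the index is a power of $p$, reproved in \cite{EW} \S3. Our contribution is the short route from the congruence to the fixed point.

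\subsection{Outline of the paper}
Section~\ref{sec:nbhd} prepares the covers. Section~\ref{sec:detect} proves the congruence, and Section~\ref{sec:proof} deduces part (1). Sections~\ref{sec:arith} and~\ref{sec:unique} prove part (2).

\bigskip
\noindent{\bf Hypothesis.} We fix a section $s$ and set $\Sigma=s(\Gal_k)$. The letter $\ell$ always denotes a prime different from $p$.

\medskip
\noindent{\bf Notation.} A valuation $\tw\in\Val_v(\tK)$ is called \textbf{fixed} if $\Sigma\subseteq\rD_{\tw}$. Its inertia group is $\rI_{\tw}$ and its residue field is $\kappa(\tw)$. Whenever a finite extension $k'/k$ has been chosen, $\pi$ is a uniformizer of $k'$ and $\bF'$ its residue field, $F$ is the maximal unramified extension of $k'$, and $R$ is the valuation ring of $F$. Thus $\Gal_F$ is the inertia group $\rI_{k'}$.

\section{Neighbourhoods and their reduction}\label{sec:nbhd}

\subsection{Neighbourhoods}
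By a \textbf{neighbourhood} we mean a smooth projective curve $Y/k$ of genus $\geq2$ whose function field is a finite extension of $K$ inside $\tK^\Sigma$. Such a curve is geometrically connected. By Galois descent, the fields $\ov k(Y)$ are exactly the $\Sigma$-stable finite extensions of $K\ov k$ in $\tK$ of genus $\geq 2$. As $X$ is hyperbolic, they form a directed system with union $\tK$. The action of $\Sigma$ on $\ov k(Y)=k(Y)\otimes_k\ov k$ is the natural action of $\Gal_k$.

The function field of every connected finite \'etale cover of $Y$ embeds in $\tK$ over $k(Y)$. Hence $s$ induces a section $\Gal_k\to\pi_1(Y)$. For a finite extension $k'/k$ we put
\[
M_F=\tK^{s(\Gal_F)}=\bigcup_Y F(Y).
\]
Then $\Gal(\tK/M_F)=\Gal_F$ and $M_F\cap\ov k=F$. Since $R^\ast$ is $\ell$-divisible, Kummer theory gives
\begin{equation}\label{eq:kummer}
\Hom(\Gal_F,\mu_{\ell^r})=F^\ast/(F^\ast)^{\ell^r}\cong\bZ/\ell^r\bZ, \quad\text{generated by the class of }\pi .
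\end{equation}

\subsection{Stable models}
Given a neighbourhood $Y$, we take $k'/k$ finite Galois such that $Y_{k'}$ has stable reduction. Let $\cY/R$ be the stable model of $Y_F$. Its special fibre $Y_0/\ov\bF$ does not depend on $k'$. By uniqueness, $\Gal_k$ acts on $\cY$. A map $Y'\to Y$ of neighbourhoods extends to the stable models, see \cite{LL} \S4. At a node, $\cY$ is \'etale locally given by $xy=\pi^t$, and $t$ is the \textbf{thickness} of the node. We recall three standard facts, valid for any stable curve $\cY/R$ with smooth generic fibre.

\subsubsection{\'Etale covers}\label{sec:etale}
Finite \'etale covers of $Y_0$ lift uniquely to $\cY$, and a connected lift is again a stable curve. If the components of $Y_0$ are smooth, then torsors under a finite group, prescribed on each component, can be glued at the nodes to a torsor on $Y_0$.

\subsubsection{Roots of divisors}\label{sec:roots}
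A Cartier divisor $D$ on $\cY$ whose degree on each component of $Y_0$ is divisible by $\ell$ has the form $\dv(f)+\ell D'$ with $D'$ Cartier. Indeed, by the Kummer sequence and proper base change, the degrees define an injection
\[
\Pic(\cY)/\ell\hookrightarrow\rH^2(\cY,\mu_\ell)=\rH^2(Y_0,\mu_\ell)=\bigoplus_C\bZ/\ell\bZ .
\]

\subsubsection{Admissible covers}\label{sec:adm}
A finite map of nodal curves $Y_0'\to Y_0$ is \textbf{admissible} if it is \'etale over the smooth locus, and every point above a node is a node at which the map is formally $(x,y)\mapsto(x^e,y^e)$ with index $e$ prime to $p$. Every connected admissible cover of $Y_0$ is the stable reduction of a connected finite \'etale cover of $Y_{\ov k}$. The covers of $Y_{\ov k}$ obtained in this way are those classified by a quotient of $\pi_1(Y_{\ov k})$, the admissible fundamental group, so they are closed under composita. See \cite{Mo96} and \cite{Sa}, and for the lifting also \cite{ABBR} Thm 7.7.

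\subsection{Tidy neighbourhoods}

\begin{defi}
A neighbourhood $Y$ is \textbf{tidy} if the components of $Y_0$ are smooth of positive genus, and any two of them meet in at most one point.
\end{defi}

Let $\Gamma$ be the dual graph of $Y_0$. The covering of $\Gamma$ with group $\rH_1(\Gamma,\bZ/3\bZ)$ defines an \'etale cover of $Y_0$. Being canonical, it is the reduction of a neighbourhood, which we call the \textbf{graph cover} of $Y$. A closed path in $\Gamma$ of length $1$ or $2$ without backtracking is nonzero in $\rH_1(\Gamma,\bZ/3\bZ)$. Hence the dual graph of the graph cover has neither loops nor multiple edges.

\begin{lem}\label{lem:tidy}
Let $Y$ be a neighbourhood and let $e\geq3$ be prime to $p$. There is a tidy neighbourhood $Y'\to Y$ such that $Y'_0\to Y_0$ is admissible, with index divisible by $e$ at every node.
\end{lem}
\begin{proof}
Let $C$ be the normalization of a component of $Y_0$, and $P\subset C$ the preimage of the nodes. There is a connected cover of $C$, \'etale outside $P$, with ramification index $e$ at all points above $P$. If $\#P\neq1$, take the maximal abelian cover of $C\setminus P$ of exponent $e$. If $\#P=1$, then $C$ has positive genus by stability, and we first pass to a nontrivial \'etale cover. The resulting curve has positive genus: if $C$ is rational, then $\#P\geq3$, and the Hurwitz formula applies with $-2+3(1-1/e)\geq0$.

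Take disjoint copies of these covers so that the degree is the same over each $C$, glue them above the nodes, and select a connected component. This admissible cover lifts to a cover of $Y_{\ov k}$. The compositum in $\tK$ of its finitely many $\Sigma$-conjugates comes from a neighbourhood. By \ref{sec:adm} the reduction of that neighbourhood is admissible over $Y_0$, and so finite over the cover just constructed. Thus its components have positive geometric genus and its indices are divisible by $e$. Let $Y'$ be its graph cover.
\end{proof}

\section{Detecting a vertex or an edge from a section}\label{sec:detect}

\subsection{Inertia acts trivially on \'etale Kummer covers}

\begin{lem}\label{lem:lang}
Let $k'/k$ be finite, let $B/\bF'$ be a proper, reduced, geometrically connected curve, and let $\rho:\Gal_{k'}\to\pi_1(B)$ be a continuous homomorphism over $\Gal_{\bF'}$. Then every character $\pi_1(B_{\ov\bF})\to\mu_{\ell^\infty}$ is trivial on $\rho(\rI_{k'})$.
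\end{lem}
\begin{proof}
The generalized Jacobian $J=\Pic^0_B$ is a smooth connected algebraic group, see \cite{BLR} \S9.2. Composition with $\rho$ is a Frobenius equivariant map
\[
J(\ov\bF)[\ell^\infty]=\Hom\big(\pi_1(B_{\ov\bF}),\mu_{\ell^\infty}\big)\longrightarrow\Hom(\rI_{k'},\mu_{\ell^\infty}).
\]
By \eqref{eq:kummer}, Frobenius acts trivially on the target. By Lang's theorem, \cite{Se} Ch.~VI, the map $\Frob-1$ is surjective on the torsion group $J(\ov\bF)$, hence on its $\ell$-primary part. So the displayed map is zero.
\end{proof}

\begin{cor}\label{cor:index}
Let $Z$ be a neighbourhood and $k'/k$ a finite extension.
\begin{enumerate}
\item Let $\cZ$ be a proper, flat, normal model of $Z_{k'}$. The function field of a connected $\mu_\ell$-torsor over $\cZ_R$ is contained in $M_F$.
\item There is a valuation $\alpha:F(Z)^\ast\to\bZ$ above $v$ with $\ell\nmid\alpha(\pi)$.
\end{enumerate}
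\end{cor}
\begin{proof}
(1) Let $B$ be the reduced special fibre of $\cZ$. Then $\pi_1(\cZ)=\pi_1(B)$ and $\pi_1(\cZ_R)=\pi_1(B_{\ov\bF})$. Apply Lemma~\ref{lem:lang} to the map $\Gal_{k'}\to\pi_1(Z_{k'})\to\pi_1(\cZ)$ given by $s$.

(2) Take $\cZ$ regular. If all multiplicities in the special fibre of $\cZ_R$ were divisible by $\ell$, then $\pi$ would locally be a unit times an $\ell$-th power. So $\sqrt[\ell]{\pi}$ would define a $\mu_\ell$-torsor over $\cZ_R$, and (1) would give $\sqrt[\ell]{\pi}\in M_F\cap\ov k=F$, which is absurd. Let $\alpha$ be the valuation of a component with multiplicity prime to $\ell$.
\end{proof}

\subsection{The congruence}

\begin{prop}\label{prop:key}
Let $Y$ be a tidy neighbourhood. Then there is a nonempty $\Gal_k$-stable set $S$ of components of $Y_0$ which have a point in common.
\end{prop}
\begin{proof}
Let $N$ be a common multiple of the thicknesses of the nodes of $\cY$. Then $NC$ is a Cartier divisor for each component $C$ of $Y_0$, and
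\begin{equation}\label{eq:sum}
\sum_C NC=N\cdot\dv(\pi).
\end{equation}
Choose a prime $\ell\nmid pN$.

\smallskip\noindent\emph{Step 1: making $NC$ principal modulo $\ell$.}
Each component has positive genus, and therefore carries a connected $\mu_\ell$-torsor. By \ref{sec:etale} there is a $\mu_\ell$-torsor $h:\cW\to\cY$ which is connected over every component of $Y_0$. Its function field $L$ lies in $M_F$ by Corollary~\ref{cor:index}(1). Every component of the special fibre of $\cW$ has degree $\ell$ over its image, so $h^\ast(NC)$ has degree divisible by $\ell$ on it. By \ref{sec:roots} there are $f_C\in L^\ast$ and Cartier divisors $D_C$ on $\cW$ with
\begin{equation}\label{eq:fC}
h^\ast(NC)=\dv(f_C)+\ell D_C .
\end{equation}

\smallskip\noindent\emph{Step 2: evaluating $f_C$ at the section.}
On the generic fibre of $\cW$ the divisor of $f_C$ is divisible by $\ell$. Hence $\sqrt[\ell]{f_C}$ lies in $\tK$, and defines a character of $\Gal(\tK/M_F)=\Gal_F$. By \eqref{eq:kummer},
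\[
f_C=\pi^{n_C}\cdot g_C^{\,\ell}\qquad\text{with } n_C\in\bZ,\ g_C\in M_F^\ast .
\]
Choose a neighbourhood $Z\to Y$ such that $F(Z)$ contains $L$ and all $g_C$. For a valuation $\alpha:F(Z)^\ast\to\bZ$ above $v$, let $\alpha(NC)$ be the value of a local equation of $NC$ at the center of $\alpha$ on $\cY$. Reading \eqref{eq:fC} at the center of $\alpha$ on $\cW$, we find
\begin{equation}\label{eq:cong}
\alpha(NC)\equiv\alpha(f_C)\equiv n_C\cdot\alpha(\pi)\pmod\ell .
\end{equation}

\smallskip\noindent\emph{Step 3: the support.}
Let $V$ be the set of those $\alpha$ with $\ell\nmid\alpha(\pi)$. It is nonempty by Corollary~\ref{cor:index}(2). It is stable under $\Gal_k$, because $\sigma(\pi)/\pi\in R^\ast$ for $\sigma\in\Gal_k$. Put $S=\{C\ ;\ \ell\nmid n_C\}$. By \eqref{eq:cong},
\begin{equation}\label{eq:S}
S=\{C\ ;\ \ell\nmid\alpha(NC)\}\qquad\text{for every }\alpha\in V .
\end{equation}
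An element $\sigma\in\Gal_k$ carries the right hand side for $\alpha$ to the right hand side for $\sigma(\alpha)$. So $S$ is $\Gal_k$-stable. Now fix one $\alpha\in V$. By \eqref{eq:sum}, the sum of the $\alpha(NC)$ is $N\alpha(\pi)$, which is prime to $\ell$. So $S$ is nonempty. Finally, each $C\in S$ has $\alpha(NC)\neq0$, and thus contains the center of $\alpha$.
\end{proof}

\begin{rmk}
If $s$ comes from a rational point, then $n_C$ is congruent modulo $\ell$ to the intersection number of $NC$ with the closure in $\cY$ of the corresponding point of $Y$.
\end{rmk}

\section{Proof of the existence of a fixed valuation}\label{sec:proof}

\begin{thm}\label{thm:exist}
There is a valuation $\tw\in\Val_v(\tK)$ with $s(\Gal_k)\subseteq\rD_{\tw}$.
\end{thm}
\begin{proof}
Let $Y$ be a tidy neighbourhood, and take $k'$ so large that all nodes of $\cY$ have even thickness. We claim that $F(Y)$ has a $\Gal_k$-invariant valuation above $v$. As $Y_0$ is nodal, the set $S$ of Proposition~\ref{prop:key} has one or two elements. If $S=\{C\}$, take the valuation of $C$. If $S=\{C,C'\}$, then the unique point of $C\cap C'$ is invariant. The minimal resolution of $\cY$ replaces it by a chain of an odd number of projective lines, and we take the valuation of the middle one.

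The space $\Val_v(\tK)$ is compact in the patch topology, for which the conditions $\tw(f)\geq0$ are open and closed. Those $\tw$ whose restriction to $F(Y)$ is $\Sigma$-invariant form a closed subset. It is nonempty by the claim, since valuations can be prolonged. By Lemma~\ref{lem:tidy}, the fields $F(Y)$ considered here form a directed system with union $\tK$. Hence these closed subsets have a common element, which is fixed by $\Sigma$.
\end{proof}

\section{Arithmetic properties of fixed valuations}\label{sec:arith}

In the terminology of \cite{PS}, the valuations in (2) below are those of type 2h, and the valuations in (3) are those of type 2. We take $k'=k$.

\begin{prop}\label{prop:arith}
Let $\tw$ be fixed, and let $w=\tw|_K$.
\begin{enumerate}
\item The field $\bF$ is algebraically closed in $\kappa(w)$.
\item If $w$ refines the valuation of a closed point $a$ of the smooth compactification of $X$, then $a$ is $k$-rational and $\Sigma$ lies in a decomposition group of $a$. If moreover $a\in X$, then $s$ is conjugate to $s_a$.
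\item Suppose that $\kappa(w)/\bF$ is algebraic. Then $\kappa(w)=\bF$ and $s(\rI_k)\subseteq\rI_{\tw}$. For every proper model $\cX$ of $K$, the map $\Gal_k\to\pi_1(\cX)$ kills $\rI_k$ and induces the section given by the center of $w$. Moreover, $w(K^\ast)/v(k^\ast)$ has no $\ell$-torsion, and the $\ell$-primary part of $\Br(k)$ injects into the Brauer group of the henselisation $K_w^{\rm h}$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The group $\Sigma$ acts trivially on $\kappa(w)$, and on $\ov\bF\subseteq\kappa(\tw)$ it acts through all of $\Gal_\bF$.

(2) Inverting $p$ in the valuation ring of $\tw$ gives a $\Sigma$-stable valuation ring above $a$. So $\Sigma$ lies in a decomposition group of $a$. That group maps onto $\Gal_{\kappa(a)}$, and isomorphically so if $a\in X$.

(3) We have $\kappa(w)=\bF$ by (1), and $s(\rI_k)$ acts trivially on $\kappa(\tw)=\ov\bF$. The map $\rD_{\tw}\to\pi_1(\cX)$ factors through the fundamental group $\Gal_\bF$ of the henselian local ring at the center of $w$. This proves the first assertions.

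If $w(\pi)=\ell\cdot w(f)$ with $f\in K^\ast$, then $\sqrt[\ell]{\pi}/f$ is an $\ell$-th root of a unit. It is then fixed by $\rI_{\tw}\supseteq s(\rI_k)$, which is absurd. So $w(\pi)\notin\ell\cdot w(K^\ast)$, and this is the claim about torsion. It also shows that $\pi$ is not a norm from the unramified extension of $K_w^{\rm h}$ of degree $\ell$. Hence the cyclic algebra over $k$ of invariant $1/\ell$ does not split over $K_w^{\rm h}$.
\end{proof}

\section{Uniqueness properties of fixed valuations}\label{sec:unique}

For $\tw\in\Val_v(\tK)$ and a neighbourhood $Y$, let $A_Y(\tw)\subseteq Y_0$ be the closure of the center of $\tw$. It is a closed point or a component, and it is $\Gal_k$-stable if $\tw$ is fixed. A map of neighbourhoods $Y'\to Y$ sends $A_{Y'}(\tw)$ onto $A_Y(\tw)$.

\subsection{The centers of fixed valuations are adjacent}

\begin{lem}\label{lem:meet}
Let $Y$ be tidy, let $S$ be the set constructed in Proposition~\ref{prop:key}, and let $\tw$ be fixed. Then every $C\in S$ meets $A_Y(\tw)$.
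\end{lem}
\begin{proof}
We keep the notation of that proof. Let $C$ be a component disjoint from $A_Y(\tw)$, and let $A$ be the closure of the center of $\tw$ on $\cW$. By \eqref{eq:fC}, the class of $f_C$ extends to a $\mu_\ell$-torsor $T$ over $\cW\setminus h^{-1}(C)$, an open set which contains $A$. By \ref{sec:etale}, the torsor $T|_A$ extends to all of $\cW$. Let $u\in L^\ast$ represent this extension at the generic point. Then $\dv(u)$ is $\ell$ times a Cartier divisor, so we may replace $f_C$ by $f_C/u$. This does not change $S$, by \eqref{eq:S} for a neighbourhood $Z$ large enough for both choices.

Now $T|_A$ is trivial, so $f_C$ is an $\ell$-th power in the henselisation of $L$ at $\tw$. Therefore $\sqrt[\ell]{f_C}$ is fixed by $\rD_{\tw}\cap\Gal(\tK/L)$, which contains $s(\Gal_F)$. Thus $\ell\mid n_C$, that is $C\notin S$.
\end{proof}

As in \cite{PS} Prop 37, closed points are separated by means of Frobenius.

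\begin{prop}\label{prop:meet}
If $\tw_1$ and $\tw_2$ are fixed, then $A_Y(\tw_1)$ meets $A_Y(\tw_2)$ for every neighbourhood $Y$.
\end{prop}
\begin{proof}
We may assume that $Y$ is tidy and that all components $C$ of $Y_0$ are defined over $\bF'$. Let $\varphi\in\Gal_{k'}$ be the square of a Frobenius element, and $q=(\#\bF')^2$. Choose $m\geq1$ which kills $J_C(\bF_q)$ for the Jacobian $J_C$ of every $C$. The maximal abelian \'etale cover of $Y_0$ of exponent $m$ is canonical, hence the reduction of a neighbourhood. Let $Y'$ be the graph cover of that neighbourhood. It is tidy.

Choose $C'$ in the set $S$ for $Y'$, and let $C\subseteq Y_0$ be its image. As $\#S\leq2$ and $\varphi$ is a square, $\varphi$ preserves $C'$. By Lemma~\ref{lem:meet}, the component $C'$ meets both $A_{Y'}(\tw_i)$. If it equals one of them, we are done. Otherwise it meets each in a single point $x_i'$, which is then fixed by $\varphi$. It suffices to show that the images $x_1,x_2\in C(\bF_q)$ agree.

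Let $B\to C$ be the pullback of the Lang isogeny $\Frob_q-1$ of $J_C$ along $x\mapsto[x-x_1]$. This is a connected \'etale cover with group $J_C(\bF_q)$, defined over $\bF_q$, see \cite{Se} Ch.~VI. It extends to $Y_0$ by \ref{sec:etale}, so $C'\to C$ factors through $B$. The automorphism of $B$ induced by $\varphi$ differs from Frobenius by a deck transformation $t\in J_C(\bF_q)$. Hence it acts on the fibre over $x_i$ as translation by $t+[x_i-x_1]$. Both fibres contain a fixed point, so $[x_2-x_1]=0$. As $C$ has positive genus, $x_1=x_2$.
\end{proof}

\subsection{Separating components}
Tamagawa's theorem, \cite{Ta} Thm 0.2(v), says the following. For every closed point $x\in Y_0$ there is a connected finite \'etale cover of $Y_{\ov k}$ whose stable reduction has a component that is contracted to $x$.

\begin{lem}\label{lem:tamagawa}
For a finite set $P$ of closed points of $Y_0$ there is a neighbourhood $Y'\to Y$ such that the fibres of $Y'_0\to Y_0$ over $P$ have no isolated points.
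\end{lem}
\begin{proof}
Choose $Y'$ such that $Y'_{\ov k}\to Y_{\ov k}$ is Galois and dominates one of Tamagawa's covers for each $x\in P$. The fibre over $x$ then has dimension $1$. The Galois group permutes its connected components transitively, because the Stein factorization of $\cY'\to\cY$ is the normalization of $\cY$ in $F(Y')$.
\end{proof}

We call $\ta\in\Val_v(\tK)$ \textbf{visible} if $A_Y(\ta)$ is a component for some, and hence for all sufficiently large, $Y$. By Lemma~\ref{lem:tidy} this agrees with the notion in \cite{PS}.

\begin{thm}\label{thm:unique}
For every neighbourhood $Y$, the set of centers on $Y_0$ of fixed valuations consists of
\begin{enumerate}
\item one closed point, or
\item the generic point of one component and one closed point on that component, or
\item the generic point of one component.
\end{enumerate}
The closed point is $\bF'$-rational whenever $Y$ has stable reduction over $k'$. At most one fixed valuation is visible.
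\end{thm}
\begin{proof}
The set is nonempty by Theorem~\ref{thm:exist}, and its points are $\Gal_k$-invariant. By Proposition~\ref{prop:meet} we only have to exclude that $C_i=A_Y(\tw_i)$ are distinct components for two fixed valuations $\tw_1,\tw_2$. Apply Lemma~\ref{lem:tamagawa} to $P=C_1\cap C_2$. By Proposition~\ref{prop:meet}, the components $A_{Y'}(\tw_i)$ have a common point. Neither of them is contracted, and no third component passes through that point. So the point is isolated in its fibre over $P$, a contradiction.

The last assertion follows, since a generic center on $Y_0$ determines the valuation on $\ov k(Y)$.
\end{proof}

Over $\ov k$, every connected finite \'etale cover of $X$ is dominated by a neighbourhood. By projection, the three alternatives therefore hold on the stable reduction of every such cover whose compactification has genus $\geq2$.

\begin{cor}\label{cor:unique}
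Suppose that the elements of $\Val_v(\tK)$ are determined by their centers on the curves $Y_0$. Then either there is exactly one fixed valuation, or there are exactly two, namely a visible valuation and a refinement of it of rank $2$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:unique} there are at most two. If there are two, then one of them, say $\ta$, is visible, and for large $Y$ the centers of the other are compatible closed points of the curves $A_Y(\ta)$. These points define a valuation of $\kappa(\ta)$, hence a refinement of $\ta$ with the same centers.
\end{proof}

The hypothesis of the corollary is what the visibility assumption in \cite{PS} Cor 41 is used for. It always holds by the theorem of Mochizuki and Tsujimura \cite{MT} that every semistable model is dominated by the stable model of a finite \'etale cover.

\subsection{Visible fixed valuations}
The remaining property, \cite{PS} Prop 38, follows from an approximation argument in the manner of F.~K.~Schmidt and Neukirch.

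\begin{prop}\label{prop:visible}
Let $\ta$ be fixed and visible. Then a refinement of $\ta$ of rank $2$ is fixed, or for every $\ell\neq p$ the $\ell$-Sylow subgroups of $s(\rI_k)$ lie in $\rI_{\ta}$.
\end{prop}
\begin{proof}
The field $\Omega=\kappa(\ta)$ is the union of the function fields of the curves $C_Y=A_Y(\ta)$ for large tidy $Y$. By \ref{sec:etale}, it contains the function field of every connected \'etale cover of $C_Y$.

We first show that $\Omega^\ast$ is $\ell$-divisible. Let $g$ be a nonzero function on $C_Y$. By Lemma~\ref{lem:tamagawa} we can enlarge $Y$ so that all zeros and poles of $g$ are nodes of $Y_0$. By Lemma~\ref{lem:tidy} with $e=\ell^2$, we can enlarge it again so that $Y$ is tidy and $\dv(g)$ is divisible by $\ell$. Then $\sqrt[\ell]{g}$ defines an \'etale cover of $C_Y$, and so lies in $\Omega$.

For $F/k^\nr$ finite, let $\Omega_F$ be the fixed field of $s(\Gal_F)$ in $\Omega$, and put $\Omega_0=\Omega_{k^\nr}$. By \eqref{eq:kummer},
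\begin{equation}\label{eq:omega}
\Omega_F^\ast/(\Omega_F^\ast)^\ell=\Hom\big(\Gal(\Omega/\Omega_F),\mu_\ell\big)\subseteq\Hom(\Gal_F,\mu_\ell)\cong\bZ/\ell\bZ .
\end{equation}
The nontrivial valuations of $\Omega_F$ have rank $1$. By weak approximation, at most one of them has a value group which is not $\ell$-divisible.

Suppose that for some $\ell$ the field $\Omega_0$ has such a valuation $y$. Being unique, $y$ is $\Sigma$-invariant. Its prolongations to a finite extension $\Omega_F$ again have value groups which are not $\ell$-divisible, so there is only one. Hence $y$ has a unique prolongation to $\Omega=\bigcup_F\Omega_F$. Its composite with $\ta$ is a fixed refinement.

Otherwise, let $\ell$ be arbitrary and let $g\in\Omega_0^\ast$. The field $\Omega_0$ is the union of the fields $\ov\bF(B)$, for the smooth, projective, geometrically connected curves $B/\bF$ with $\bF(B)\subseteq\Omega^\Sigma$. The finite sets of points of $B_{\ov\bF}$ at which $g$ has order prime to $\ell$ form a projective system, whose limit is empty by assumption. So $\dv(g)$ is divisible by $\ell$ on some $B_{\ov\bF}$. As $B$ is dominated by some $C_Y$, the field $\Omega$ contains the maximal unramified extension of $\bF(B)$. The action of $\Sigma$ on that extension defines a map $\Gal_k\to\pi_1(B)$, and Lemma~\ref{lem:lang} gives $\sqrt[\ell]{g}\in\Omega_0$.

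By \eqref{eq:omega}, the group $\Gal(\Omega/\Omega_0)$ thus has no quotient of order $\ell$. It is a quotient of $\rI_k$, which is procyclic modulo a normal pro-$p$ subgroup, so its order is prime to $\ell$. Hence the $\ell$-Sylow subgroups of $s(\rI_k)$ act trivially on $\Omega$.
\end{proof}

\subsection{Final remark}\label{sec:final}
Hyperbolicity enters through Lemma~\ref{lem:tidy}, and it cannot be dropped. Let $E/k$ be a Tate curve. By Tate duality, $\rH^1(k,E)$ has a nonzero divisible subgroup. A nontrivial torsor $X$ with class in that subgroup admits a section, see \cite{HS} Thm 1.2 and \S3. By Hilbert 90, the uniformization of $E$ gives an injection
\[
\rH^1(k,E)\hookrightarrow\rH^2(k,\bZ)=\Hom(\Gal_k,\bQ/\bZ).
\]
The skeleton of $X_{\ov k}$ is a circle, and $\Gal_k$ rotates it through the nontrivial character attached to $X$. So no valuation of $\ov k(X)$ above $v$ is invariant. In particular, the existence statement in the arXiv version of \cite{Pa}, which is formulated for genus $\geq1$, cannot hold in that generality. A proof has to use more than the topology of the dual graph. In ours, the extra input is Step 1 of Proposition~\ref{prop:key}.

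\end{document}
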